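\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rxn}[1]{\xrightarrow{\ \kappa_{#1}\ }}

\title{Chaos in three-species mass-action systems\\ without nonlinear production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-species mass-action system has no periodic orbit if all of its nonlinear monomials have negative coefficients. After an extensive computer search, Plesa and Sprott posed the problem of proving that three-species systems with this sign property are never chaotic. We show that the statement is false in every degree. Our counterexample has five reactions and seven monomials. Only two of the monomials are nonlinear, and both are quadratic. It has a uniformly hyperbolic horseshoe in the positive orthant for an open set of rate constants.

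Plesa and Sprott also proposed that a single nonlinear monomial, of whatever degree, cannot produce chaos in three species. We disprove this for every degree from four upwards; degrees two and three remain open. A third statement of theirs, on homogeneous systems, is shown to be true. None of the proofs uses a computer.
\end{abstract}

\section{Introduction}

Very little nonlinearity is needed to make a reaction network oscillate. The network of Wilhelm and Heinrich \cite{WH} and its mass-action differential equation,
\begin{equation}\label{eq:WH}
\begin{aligned}
\X&\rxn1 2\X, & \X+\Z&\rxn2\Z,\\
\X&\rxn3 \Y, & \Y&\rxn4\Z,\\
\Z&\rxn5\mathsf 0,
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x&=(\kappa_1-\kappa_3)x-\kappa_2xz,\\
\dot y&=\kappa_3x-\kappa_4y,\\
\dot z&=\kappa_4y-\kappa_5z,
\end{aligned}
\end{equation}
contain one nonlinear term, and this term only removes a species. The system admits a stable limit cycle, but it obeys a Poincar\'e--Bendixson theorem and so is never chaotic \cite{Smith}. On the other hand, Plesa and Sprott \cite[Table 2, system $\mathrm{CS}_9$]{PS} observed chaos numerically in
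\begin{equation}\label{eq:CS9}
\begin{aligned}
\X&\rxn1 \Z, & \X+\Y&\rxn2 2\X+\Y,\\
\Y&\rxn3 2\Y+\Z, & \Y+\Z&\rxn4\Z,\\
\Z&\rxn5\mathsf 0,
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x&=-\kappa_1x+\kappa_2xy,\\
\dot y&=\kappa_3y-\kappa_4yz,\\
\dot z&=\kappa_1x+\kappa_3y-\kappa_5z.
\end{aligned}
\end{equation}
Here there are two nonlinear terms, and one of them produces a species.

The search for simple chaotic networks goes back at least to Willamowski and R\"ossler \cite{WR}. Susits and T\'oth \cite{ST} and Plesa \cite{Plesa} obtained examples by transforming known chaotic equations into mass-action form. The computer search in \cite{PS} produced twenty much smaller three-species examples, among which \eqref{eq:CS9} has the fewest nonlinear monomials. Their chaotic behaviour is supported by numerical evidence. From the features shared by all twenty, Plesa and Sprott formulated the following statements and posed them as open problems \cite[Problems 5.1--5.3]{PS}. Each concerns three-species mass-action systems.
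\begin{enumerate}[label=(P\arabic*)]
\item For every $d\geq2$, a system of degree $d$ with only one nonlinear monomial has no chaotic set.
\item For every $d\geq2$, a system of degree $d$ in which no nonlinear monomial has a positive coefficient has no chaotic set.
\item A quadratic system whose constant and linear coefficients all vanish has no chaotic set.
\end{enumerate}
We say that the systems in (P2) are \emph{without nonlinear production}. They describe first-order chemistry together with nonlinear degradation. In ecology, they describe populations that reproduce, mutate or migrate at constant rates and otherwise only compete. The class contains the competitive Lotka--Volterra systems, for which (P2) follows from a theorem of Hirsch \cite{Hirsch}. Girardin \cite{Girardin} studied limit cycles in a three-species competition model with mutation. As far as we know, no chaotic three-species member of the class has been reported, even numerically.

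Our main result settles (P2). Consider the system
\begin{equation}\label{eq:quad}
\begin{aligned}
\X&\rxn1 2\X+\Y, & \X+\Z&\rxn2\Z,\\
\Y&\rxn3 2\Y+\Z, & \Y+\Z&\rxn4\Z,\\
\Z&\rxn5\mathsf 0,
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x&=\kappa_1x-\kappa_2xz,\\
\dot y&=\kappa_1x+\kappa_3y-\kappa_4yz,\\
\dot z&=\kappa_3y-\kappa_5z.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:quad}
For a nonempty open set of rate constants, system \eqref{eq:quad} has a horseshoe in the positive orthant. Consequently, (P2) is false for every $d\geq2$.
\end{theorem}

\noindent System \eqref{eq:quad} has as many reactions, monomials and quadratic monomials as \eqref{eq:CS9}. To our knowledge, Theorem~\ref{thm:quad} is also the first proof that two quadratic monomials, of any signs, suffice for chaos in a three-species mass-action system.

Our second result concerns (P1). For a positive integer $b$, the system
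\begin{equation}\label{eq:one}
\begin{aligned}
\mathsf 0&\rxn1\X\rxn2 2\X+\Y,\\
\X+\Y+b\Z&\rxn3\Y+b\Z,\\
\Y&\rxn4\Z\rxn5\mathsf 0,
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x&=\kappa_1+\kappa_2x-\kappa_3xyz^b,\\
\dot y&=\kappa_2x-\kappa_4y,\\
\dot z&=\kappa_4y-\kappa_5z
\end{aligned}
\end{equation}
has exactly one nonlinear monomial, of degree $d=b+2$.

\begin{theorem}\label{thm:one}
Let $b\geq2$. For a nonempty open set of rate constants, system \eqref{eq:one} has a horseshoe in the positive orthant. Consequently, (P1) is false for every $d\geq4$.
\end{theorem}

\noindent We do not decide (P1) for $d=3$, nor for $d=2$, a case singled out in \cite{PS}. Statement (P3) is true for an elementary reason, see Theorem~\ref{thm:hom}.

A related tool is the divergence argument that Banaji, Boros and Hofbauer \cite{BBH} used to classify three-reaction oscillators; see \cite{Pota,BH} for its predecessors. After division by the product of the concentrations, a quadratic mass-action vector field has nonpositive divergence unless reactions such as $2\X\to3\X$ are present. In rank two, periodic orbits are then confined to the case of zero divergence, where they surround a center. The same inequality holds, in any degree, for systems without nonlinear production. It implies that no two species can sustain an oscillation. For the rate constants in Section~\ref{sec:quad}, the divergence nearly vanishes. In \eqref{eq:quad}, the pair $\Y,\Z$ is then close to a center. It rings for a long time after each burst of $\X$, and its phase at the next burst determines how large that burst is.

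The paper has the following structure. Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:tools} contains the divergence inequality and a test for horseshoes. Theorems~\ref{thm:quad} and~\ref{thm:one} are proved in Sections~\ref{sec:quad} and~\ref{sec:one}, which are independent of each other. Homogeneous systems are treated in Section~\ref{sec:hom}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\R^n_+$ and $\R^n_{\geq0}$ for the positive and the nonnegative orthant, $x^a$ for $x_1^{a_1}\cdots x_n^{a_n}$, and $\circ$ for the entrywise product.

\subsection{Mass-action systems and their monomials}

Under mass-action kinetics, a reaction $\sum_i a_i\X_i\to\sum_i(a_i+c_i)\X_i$ with rate constant $\kappa>0$ contributes the monomial $c_j\kappa x^a$ to $\dot x_j$. A polynomial system $\dot x=f(x)$ arises in this way if and only if $x_j$ divides every monomial of $f_j$ that has a negative coefficient. We call such a system a \emph{mass-action system}; in \cite{PS} it is called a chemical dynamical system. Both orthants are forward invariant.

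As in \cite{PS}, monomials are counted separately in each equation, after like terms have been collected. A monomial is \emph{nonlinear} if its degree is at least two.

\subsection{Horseshoes}

By a \emph{horseshoe} of a flow we mean a compact, uniformly hyperbolic invariant set on which the flow is a suspension of a transitive subshift of finite type with positive entropy. A horseshoe has a dense orbit, infinitely many periodic orbits, sensitive dependence on initial conditions, and a positive Lyapunov exponent. It is therefore a chaotic set in the sense of \cite[Section 2]{PS}. Horseshoes persist under $C^1$-small perturbations of the vector field \cite[Section 18.2]{KH}. Hence, in Theorems~\ref{thm:quad} and~\ref{thm:one}, it is enough to find one choice of rate constants.

We rely on the following result, see \cite{Katok} and \cite[Theorem S.5.9]{KH}.

\begin{theorem}[Katok]\label{thm:katok}
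Let $P$ be a smooth diffeomorphism of a compact surface, and let $\mu$ be an ergodic invariant probability measure with positive entropy. Then every neighbourhood of the support of $\mu$ contains a compact, uniformly hyperbolic invariant set on which $P$ is conjugate to a transitive subshift of finite type with positive entropy.
\end{theorem}

\section{Divergence and return maps}\label{sec:tools}

\subsection{The divergence of a system without nonlinear production}

The first lemma adapts the argument of \cite[Section 3.4]{BBH} to arbitrary degree.

\begin{lemma}\label{lem:div}
Let $\dot x=f(x)$ be a mass-action system without nonlinear production. Then the divergence of $(x_1\cdots x_n)^{-1}f$ is either negative throughout $\R^n_+$ or identically zero. If $n=2$, the system has no periodic orbit.
\end{lemma}
\begin{proof}
A monomial $\alpha x^a$ of $f_j$ contributes $(a_j-1)\alpha x^a(x_jx_1\cdots x_n)^{-1}$ to the divergence. If $\alpha>0$ then the monomial has degree at most one, so $a_j\leq1$. If $\alpha<0$ then $a_j\geq1$. Thus each contribution is negative everywhere or zero everywhere, and it is zero exactly when $a_j=1$.

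For $n=2$, a periodic orbit would lie in $\R^2_+$. By the Bendixson--Dulac Test, the divergence would vanish. Then $\dot x_1=x_1p(x_2)$ and $\dot x_2=x_2q(x_1)$ with $p$ and $q$ nonincreasing. This is a planar competitive system, and such systems have no periodic orbits \cite{Hirsch}.
\end{proof}

For \eqref{eq:quad}, the divergence in Lemma~\ref{lem:div} equals $-(xyz)^{-1}(\kappa_1x/y+\kappa_3y/z)$. The rate constants in Section~\ref{sec:quad} make both terms in the last bracket small.

\subsection{A test for horseshoes}

The next lemma combines a standard crossing argument (cf.\ \cite{KY}) with Theorem~\ref{thm:katok}. Its advantage is that it requires no estimates on derivatives.

\begin{lemma}\label{lem:test}
Let $\Sigma$ be a relatively open subset of a plane in $\R^3$, transverse to a smooth vector field, and let $(\xi,\eta)$ be smooth coordinates on $\Sigma$. Suppose that the first return map $P\colon(\xi,\eta)\mapsto(\xi',\eta')$ is defined and smooth near a rectangle $R=[\xi_0,\xi_2]\times[\eta_0,\eta_1]$. Assume that
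\begin{enumerate}[label=(\alph*)]
\item $\eta_0<\eta'<\eta_1$ on $R$;
\item there is $\xi_1\in(\xi_0,\xi_2)$ such that, on $R$,
\[
\xi'<\xi_1\ \text{ if }\xi=\xi_0,\qquad \xi'>\xi_2\ \text{ if }\xi=\xi_1,\qquad \xi'<\xi_0\ \text{ if }\xi=\xi_2.
\]
\end{enumerate}
Then the flow has a horseshoe.
\end{lemma}
\begin{proof}
Let $R_0$ and $R_1$ be the parts of $R$ where $\xi\leq\xi_1$ and $\xi\geq\xi_1$, respectively. A \emph{crossing} of $R_i$ is a path in $R_i$ that joins its left and right sides. By (a) and (b), the image of a crossing of $R_0$ contains a crossing of $R_1$, and the image of a crossing of $R_1$ contains crossings of both. Taking nested subpaths, we find that every sequence of zeros and ones without two consecutive zeros is the forward itinerary of some point.

The set $K$ of points whose forward orbit stays in $R$ is compact, and by (b) it does not meet $\{\xi=\xi_1\}$. So the itinerary map is continuous on $K$, and $P|_K$ has topological entropy at least $\log\frac{1+\sqrt5}{2}$. By the variational principle, $K$ carries an ergodic measure of positive entropy.

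A first return map is an injective local diffeomorphism. Hence $P$ embeds a slightly larger disc containing $R$ into the plane, and this embedding extends to a diffeomorphism of the sphere \cite{Palais}. Apply Theorem~\ref{thm:katok} in the interior of that disc, and suspend the resulting set.
\end{proof}

\section{The analysis of the quadratic system}\label{sec:quad}

In this section we prove Theorem~\ref{thm:quad}. We first reduce \eqref{eq:quad} to a third-order equation for $\log x$. Its solutions alternate between short \emph{bursts} and long \emph{pauses}, which we study separately.

\subsection{Setting}\label{subsec:setting}

Given $\gamma,\omega>0$ and $0<\delta<1$, let $\Omega=\gamma^2+\omega^2$ and
\begin{equation}\label{eq:rates}
\kappa_1=\kappa_2=\frac1\delta,\qquad \kappa_3=\frac{(1-\delta)\Omega}{2\gamma},\qquad \kappa_4=\frac{\Omega}{2\gamma},\qquad \kappa_5=2\gamma.
\end{equation}
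Define coordinates $(\phi,u,v)$ by
\[
\kappa_1\kappa_3x=\delta e^\phi,\qquad \kappa_3y=2\gamma-\delta u,\qquad z=1-\delta v.
\]
Then \eqref{eq:quad} becomes
\begin{equation}\label{eq:delta}
\dot\phi=v,\qquad \dot v=u-2\gamma v,\qquad \dot u=-e^\phi-\Omega\Big(1-\frac{\delta u}{2\gamma}\Big)(v-1).
\end{equation}
At $\delta=0$, and with $w=u-2\gamma v$, this reads
\begin{equation}\label{eq:jerk}
\dot\phi=v,\qquad \dot v=w,\qquad \dot w=-e^\phi-2\gamma w-\Omega(v-1).
\end{equation}
For fixed $\gamma$ and $\omega$, a horseshoe of \eqref{eq:jerk} persists in \eqref{eq:delta} for small $\delta>0$. It stays in a fixed compact set, so $x,y,z$ are positive on it once $\delta$ is small enough. It therefore suffices to find a horseshoe in \eqref{eq:jerk}.

For $\gamma=\omega=0$, system \eqref{eq:jerk} is the equation $\dddot\Phi=-e^\Phi$, an integrated form of the Blasius equation.

\begin{lemma}\label{lem:blasius}
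There is a constant $c>0$ with the following property. For each $A>0$, the equation $\dddot\Phi=-e^\Phi$ has, up to a shift of time, exactly one solution such that $(e^\Phi,\dot\Phi,\ddot\Phi)\to(0,A,0)$ exponentially fast as $t\to-\infty$. This solution exists for all time, and $\ddot\Phi\to-cA^2$ as $t\to+\infty$.
\end{lemma}
\begin{proof}
With $X=e^\Phi$, we have $\dot X=Xv$, $\dot v=w$, $\dot w=-X$. The equilibrium $(0,A,0)$ has eigenvalues $A,0,0$. The solutions that approach it exponentially in backward time form its one-dimensional unstable manifold. This curve is transverse to the invariant plane $X=0$, so exactly one of its branches lies in $X>0$.

On that branch, $\ddot\Phi(t)=-\int_{-\infty}^te^\Phi$ is negative and decreasing. Thus, for $t\geq0$, the function $\Phi$ lies below a strictly concave quadratic. It follows that the solution is global and that $\int_\R e^\Phi$ is finite. Let $c$ be the value of this integral for $A=1$. If $\Phi$ is the solution for $A=1$, then $\Phi(At)+3\log A$ is the solution for general $A$.
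\end{proof}

For a large integer $N$, we now set
\begin{equation}\label{eq:choice}
\omega=\frac{c}{2\pi N},\qquad S_0=\frac{c}{\omega^2},\qquad \ell=\log\frac{4c}{\omega},\qquad \gamma=\frac{\ell}{S_0},\qquad M=\ell^2.
\end{equation}
These choices give
\begin{equation}\label{eq:ids}
\omega S_0=2\pi N,\qquad \omega S_0e^{-\gamma S_0}=\tfrac14,\qquad \gamma=O(\omega^2\ell),\qquad \Omega=(1+o(1))\omega^2.
\end{equation}
Throughout this section, $O$ and $o$ refer to $N\to\infty$ and are uniform over the initial conditions considered. Note that $\omega M^k\to0$ and $e^{-M}=o(\omega^k)$ for every fixed $k$.

Our cross-section is $\Sigma=\{\phi=-M,\ v<0\}$. On it we use the coordinates
\begin{equation}\label{eq:coords}
\xi=\omega(S-S_0),\quad \eta=v,\qquad\text{where}\quad S=\frac{2\gamma(1-v)-w}{\Omega},
\end{equation}
and we let $R=[\frac\pi2,\frac{5\pi}2]\times[-M^2,-\frac12]$. The quantity $S$ will turn out to be the approximate length of the next pause.

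\subsection{Pauses}

\begin{lemma}\label{lem:pause}
For large $N$, a solution of \eqref{eq:jerk} that starts in $R$ returns to the plane $\phi=-M$. At the first return, $v\in[\frac12,\frac32]$ and $|w|\leq\omega$. If the initial value of $\xi$ is $\frac\pi2$, $\frac{3\pi}2$ or $\frac{5\pi}2$, then $v=1-\frac14\sin\xi+o(1)$ at the return.
\end{lemma}
\begin{proof}
We first omit the term $e^\phi$ from \eqref{eq:jerk}. By \eqref{eq:coords}, the solution of the resulting linear system is $\phi+M=t-S+h(t)$, where
\[
h(t)=Se^{-\gamma t}(\cos\omega t+\beta\sin\omega t),\qquad \beta=\frac{\gamma S+\eta-1}{\omega S}.
\]
On $R$ we have $S=S_0+O(1/\omega)$, so $\gamma S=\ell+o(1)$ and $\beta=O(\omega M^2)$. Since also $\gamma/\omega\to0$,
\begin{equation}\label{eq:h}
h^{(j)}(t)=\omega^jSe^{-\gamma t}\big(\cos(\omega t+\tfrac{j\pi}2)+o(1)\big)\qquad(j=0,1,2),
\end{equation}
uniformly for $t\geq0$. We examine three time intervals.

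\smallskip\noindent\textbf{The interval $0\leq t\leq1/\omega$.} Here $w=\ddot h<0$ by \eqref{eq:h}. Hence $v\leq\eta\leq-\frac12$.

\smallskip\noindent\textbf{The interval $1/\omega\leq t\leq S-1/\omega$.} We have $\phi+M\leq E(t):=t-S+S(1+\beta^2)e^{-\gamma t}$, and $E$ is convex. Using $\omega S\beta^2=o(1)$ and \eqref{eq:ids}, we find
\[
\omega E(1/\omega)=1-(1+o(1))\ell,\qquad \omega E(S-1/\omega)=-\tfrac34+o(1).
\]
Thus $\phi+M\leq-1/(2\omega)$ on the whole interval.

\smallskip\noindent\textbf{The interval $t=S+\sigma/\omega$, $|\sigma|\leq1$.} Here $\omega t=2\pi N+\xi+\sigma$ and $\omega Se^{-\gamma t}=\frac14+o(1)$. Therefore
\begin{equation}\label{eq:end}
\begin{gathered}
\omega(\phi+M)=\sigma+\tfrac14\cos(\xi+\sigma)+o(1),\\
v=1-\tfrac14\sin(\xi+\sigma)+o(1),\qquad |w|\leq(\tfrac14+o(1))\omega.
\end{gathered}
\end{equation}
In particular, $\omega(\phi+M)\geq\frac12$ at $\sigma=1$.

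\smallskip
We now restore the term $e^\phi$. Until the first return, it is a forcing of size at most $e^{-M}$. The response of $v$ to a unit impulse in $w$ is $\omega^{-1}e^{-\gamma t}\sin\omega t$. Hence, for $t\leq2S$ and up to the first return, the forcing changes each of $\phi,v,w$ by $O(e^{-M}S^2/\omega)=o(\omega)$. So the true solution has $v<0$ on the first interval and $\phi<-M$ on the second. It returns during the third, and it satisfies \eqref{eq:end} there.

Finally, if $\cos\xi=0$ then $\sigma=0$ is the only zero of the strictly increasing function $\sigma+\frac14\cos(\xi+\sigma)$. The return then occurs at $\sigma=o(1)$, which gives the last claim.
\end{proof}

\subsection{Bursts}

\begin{lemma}\label{lem:burst}
For large $N$, a solution of \eqref{eq:jerk} that starts at $\phi=-M$, $v=A\in[\frac12,\frac32]$, $|w|\leq\omega$ returns to the plane $\phi=-M$. At the first return, $-M^2<v<-\frac12$ and $w=-cA^2+o(1)$.
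\end{lemma}
\begin{proof}
Let $[0,t_*]$ be the largest initial subinterval of $[0,M^2]$ on which $\phi\geq-M$ and $|v|\leq M^2$. All estimates below are made on this interval. Define $\psi$ by
\[
\dddot\psi=-e^\phi,\qquad \psi(0)=-M,\quad\dot\psi(0)=A,\quad\ddot\psi(0)=0.
\]
Then
\[
|\ddot\phi-\ddot\psi|=\Big|w(0)-2\gamma(v-A)-\Omega\int_0^t(v-1)\Big|\leq\omega+O(\omega^2M^4).
\]
Thus $\phi-\psi$ and its first two derivatives are $O(\omega M^4)=o(1)$, and
\begin{equation}\label{eq:psi}
\dddot\psi=-(1+o(1))e^\psi.
\end{equation}
In particular, $\psi$ is concave and $|\dddot\psi|\leq2e^\psi$.

As long as $\dot\psi\geq\frac14$, we have $\int_0^te^\psi\leq4e^{\psi(t)}$, and hence
\begin{equation}\label{eq:entry}
0\leq-\ddot\psi\leq8e^\psi,\qquad 0\leq A-\dot\psi\leq32e^\psi.
\end{equation}
Since $32e^{-5}<\frac14$, the inequality $\dot\psi>\frac14$ persists until $\psi$ reaches $-5$. This happens at a time $t_0$ with $\frac23(M-5)\leq t_0\leq4M$.

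It is enough to prove the lemma along a subsequence of an arbitrary sequence of initial conditions with $N\to\infty$. So assume that $A\to A_0$, and that $\dot\psi(t_0)$ and $\ddot\psi(t_0)$ converge. By \eqref{eq:psi}, the functions $\psi(t_0+\cdot)$ converge, with two derivatives, to a solution $\Phi$ of $\dddot\Phi=-e^\Phi$. For all $t\leq0$, this solution satisfies $\dot\Phi\geq\frac14$ and \eqref{eq:entry} with $A=A_0$. It is therefore the global solution described in Lemma~\ref{lem:blasius}. By continuous dependence, $t_*-t_0\to\infty$ and the convergence is uniform on every compact time interval.

Given $\rho>0$, fix $t_1>0$ such that $\dot\Phi(t_1)<-1$, $e^{\Phi(t_1)}<\rho$ and $|\ddot\Phi(t_1)+cA_0^2|<\rho$. For large $N$, the same inequalities hold for $\psi$ at time $t_0+t_1$. From then on, $\dot\psi<-1$ by concavity, so $\ddot\psi$ changes by at most $2\int e^\psi\leq2\rho$. Moreover, $\phi\geq-M$ can hold for at most a further time $2M$, during which $|v|=O(M)$. Hence $t_*=O(M)$ and $|v(t_*)|<M^2$, which forces $\phi(t_*)=-M$. At that time, $v\leq-1+o(1)$ and $|w+cA_0^2|\leq3\rho+o(1)$. Since $\rho$ was arbitrary, the lemma follows.
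\end{proof}

\subsection{Proof of Theorem~\ref{thm:quad}}

Let $N$ be large. By Lemmas~\ref{lem:pause} and~\ref{lem:burst}, every orbit that starts in $R$ returns to $\Sigma$ after one pause and one burst, and it crosses $\phi=-M$ transversally both times. So the first return map is defined and smooth near $R$. Lemma~\ref{lem:burst} also gives condition (a) of Lemma~\ref{lem:test}.

Let $A$ be the value of $v$ at the end of the pause. By Lemma~\ref{lem:burst}, \eqref{eq:ids} and \eqref{eq:coords}, the new value of $S$ satisfies $\omega^2S'=cA^2+o(1)$. Equivalently,
\[
\omega\xi'=c(A^2-1)+o(1).
\]
By Lemma~\ref{lem:pause}, $A=\frac34+o(1)$ for $\xi=\frac\pi2$ and $\xi=\frac{5\pi}2$, whereas $A=\frac54+o(1)$ for $\xi=\frac{3\pi}2$. Thus, uniformly as $N\to\infty$, we have $\xi'\to-\infty$ on the left and right sides of $R$, and $\xi'\to+\infty$ on its middle line. This gives condition (b) with $\xi_1=\frac{3\pi}2$.

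Hence \eqref{eq:jerk} has a horseshoe for every large $N$. By Section~\ref{subsec:setting}, system \eqref{eq:quad} has one in $\R^3_+$ for the rate constants \eqref{eq:rates} with $\delta$ small. For $d\geq3$, add the reaction $d\,\X\to(d-1)\X$ with a small rate constant. The horseshoe persists, and the new system has degree $d$ and no nonlinear production. \qed

\medskip
The mechanism, in which a long spiralling passage turns a change of amplitude into a change of phase, is familiar from Shilnikov's work on saddle-foci \cite{Shilnikov}. No homoclinic orbit to an equilibrium is needed here.

\subsection{Other realisations}

Splitting reactions as in \cite[Section 6]{BBH}, we obtain the differential equation \eqref{eq:quad} from the bimolecular network
\[
\X\to2\X,\quad \X\to\X+\Y,\quad \Y\to2\Y,\quad \Y\to\Y+\Z,\quad \X+\Z\to\Z,\quad \Y+\Z\to\Z,\quad \Z\to\mathsf 0.
\]
We may also add small positive linear terms and small negative quadratic terms to \eqref{eq:quad}. This places the horseshoe in a competition model with mutation, of the type considered in \cite{Girardin}.

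\begin{corollary}\label{cor:kpp}
There are $3\times3$ matrices $B$, with positive off-diagonal entries, and $C$, with positive entries, such that $\dot x=Bx-x\circ(Cx)$ has a horseshoe in $\R^3_+$.
\end{corollary}

\noindent By \cite{Hirsch}, this is impossible if $B$ is diagonal. By Lemma~\ref{lem:div}, the two-species version of the model does not even have a periodic orbit.

\section{The analysis of systems with one nonlinear monomial}\label{sec:one}

In this section we prove Theorem~\ref{thm:one}. The solutions again alternate between bursts and pauses, but the return map folds for a different reason. A tiny inflow of $\X$ limits the length of a pause. After a very large burst, much $\Z$ is therefore still present when the next burst begins, and it makes that burst small.

\subsection{Setting}

Fix $b\geq2$ and $0<\lambda<\frac{b-1}{2b}$. Then $\lambda<\frac12$ and
\begin{equation}\label{eq:theta}
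\theta:=\frac{b(1-\lambda)}{1+b\lambda}>1.
\end{equation}
For $L,\eps>0$, take $(\kappa_1,\ldots,\kappa_5)=(\eps e^{-L/\eps},\eps^{-1},\eps^{-1},1,\lambda)$, and write $\eps x$ for the concentration of $\X$. Then \eqref{eq:one} becomes
\begin{equation}\label{eq:eps}
\dot x=\eps^{-1}(1-p)x+e^{-L/\eps},\qquad \dot y=x-y,\qquad \dot z=y-\lambda z,\qquad\text{where } p=yz^b.
\end{equation}
Our cross-section is $\Sigma=\{x=1,\ \dot x<0,\ y>0,\ z>0\}$, with coordinates $\xi=\log y$ and $\eta=yz^b$. We first let $\eps\to0$ with $L$ fixed, and then choose $L$ large.

\subsection{The limiting return map}

Let $y_0,z_0>0$ satisfy $y_0z_0^b>1$. With $x$ set to zero, the last two equations of \eqref{eq:eps} have the solution
\begin{equation}\label{eq:free}
y(t)=y_0e^{-t},\qquad z(t)=e^{-\lambda t}\Big(z_0+y_0\int_0^te^{-(1-\lambda)s}\,ds\Big).
\end{equation}
Both functions are log-concave, and hence so is $p(t)=y(t)z(t)^b$. Since $p(0)>1$ and $p(t)\to0$, there is a time $t_1>0$ such that $p>1$ on $[0,t_1)$ and $p<1$ on $(t_1,\infty)$. Define $D$, $m$ and $T>t_1$ by
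\begin{equation}\label{eq:T}
D=\int_0^{t_1}(p-1),\qquad m=\min\{D,L\},\qquad \int_{t_1}^T(1-p)=m.
\end{equation}
This is the usual entry--exit relation for delayed loss of stability (see e.g.\ \cite{DS}), truncated at the level $L$. Finally, let
\begin{equation}\label{eq:P0}
P_0(y_0,z_0)=\big(2z(T)^{-b}-y(T),\ z(T)\big).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $K$ be a compact subset of $\{(y,z)\in\R^2_+\colon yz^b>1\}$. For small $\eps$, the first return map $P_\eps$ of \eqref{eq:eps} to $\Sigma$ is defined and smooth near $K$. As $\eps\to0$, it converges to $P_0$ uniformly on $K$.
\end{lemma}
\begin{proof}
It suffices to consider a sequence $\eps\to0$ and a sequence of initial points that converges to some $(y_0,z_0)\in K$. We may pass to subsequences freely.

\smallskip\noindent\textbf{The pause.} Replace $x$ by $\min\{x,1\}$ in the equation for $y$. This has no effect until $x$ first returns to $1$. The modified solutions $(y,z)$ are uniformly bounded and uniformly Lipschitz on $[0,T+1]$, so we may assume that they converge uniformly to some $(\bar y,\bar z)$. Let $I_\eps(t)=\int_0^t(1-p)$ along the modified solution, and let $I$ be the limit of $I_\eps$. The equation for $x$ is linear, and
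\[
x(t)=e^{I_\eps(t)/\eps}+\int_0^te^{(I_\eps(t)-I_\eps(s)-L)/\eps}\,ds.
\]
The functions $I_\eps$ are uniformly Lipschitz. So, for $t\geq\eps$, the ratio of the integral to the maximum of its integrand lies between a positive constant times $\eps$ and $T+1$. Hence, locally uniformly on $(0,T+1]$,
\[
\eps\log x(t)\to Q(t):=\max\Big\{I(t),\ I(t)-\min_{[0,t]}I-L\Big\}.
\]

We have $Q(t)<0$ for small $t>0$. On the maximal initial interval where $Q<0$, we have $x\to0$, and so $(\bar y,\bar z)$ is given by \eqref{eq:free}. For \eqref{eq:free}, the function $Q$ equals $\max\{I,-L\}$ on $(0,t_1]$ and $-m+\int_{t_1}^t(1-p)$ afterwards. The maximal interval is therefore $(0,T)$. Since $p(T)<1$, the function $Q$ is positive just after $T$.

On a fixed short initial interval, $p-1$ is bounded below by a positive constant, so $x$ cannot return to $1$ there. It follows that $x$ first returns to $1$ at a time tending to $T$. The return is transversal, and $(y,z)$ tends to $(y(T),z(T))$ at that time.

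\smallskip\noindent\textbf{The burst.} Starting from this return, use the time $\tau$ given by $d\tau=x\,dt$, and let $H=\eps x$. As long as $x\geq1$,
\[
\frac{dH}{d\tau}=1-yz^b+\frac{\eps e^{-L/\eps}}{\hat x},\qquad \frac{dy}{d\tau}=1-\frac y{\hat x},\qquad \frac{dz}{d\tau}=\frac{y-\lambda z}{\hat x},\qquad\text{where }\hat x=\max\{H/\eps,1\}.
\]
The solutions of this system are again uniformly Lipschitz on bounded intervals, so we may assume that they converge. The limit of $H$ starts at zero with positive slope. While it is positive, $\hat x\to\infty$, and the limiting solution is
\[
y=y(T)+\tau,\qquad z=z(T),\qquad H=(1-p(T))\tau-\tfrac12z(T)^b\tau^2.
\]
The limit of $H$ has the continuous derivative $1-yz^b$, and it changes sign at $\tau=2z(T)^{-b}-2y(T)$. There $(y,z)=P_0(y_0,z_0)$ and $yz^b=2-p(T)>1$. As in the pause, the first return of $x$ to $1$ is transversal and converges to this point. Smoothness of $P_\eps$ follows from the transversality of the two crossings.
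\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

The inequalities in Lemma~\ref{lem:test} are strict. By Lemma~\ref{lem:limit}, it is enough to verify them for $P_0$. We take $[\eta_0,\eta_1]=[\frac32,\frac52]$ and consider $\xi=\log y_0\geq\xi_0$, where $\xi_0$ is a large constant that does not depend on $L$.

\smallskip\noindent\textbf{Basic estimates.} For large $\xi_0$ we have $z_0\leq y_0$. Then \eqref{eq:free} gives
\begin{equation}\label{eq:z}
z(t)\leq3y_0e^{-\lambda t}\quad(t\geq0),\qquad z(t)\geq\tfrac12y_0e^{-\lambda t}\quad(t\geq1).
\end{equation}
With $\nu=1+b\lambda$, it follows that
\begin{equation}\label{eq:p}
p(t)\leq3^by_0^{b+1}e^{-\nu t}\quad(t\geq0),\qquad p(t)\geq2^{-b}y_0^{b+1}e^{-\nu t}\quad(t\geq1).
\end{equation}
Applying the lower bound on $[1,2]$ and the upper bound on $[0,\infty)$, we obtain, for large $\xi_0$,
\begin{equation}\label{eq:D}
t_1\geq2,\qquad y_0\leq D\leq3^by_0^{b+1}.
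\end{equation}
Let $t_2=\nu^{-1}(b\log3+(b+1)\xi)$, so that $p(t)\leq e^{-\nu(t-t_2)}$. Then $t_1\leq t_2$ and $\int_{t_1}^\infty p\leq t_2-t_1+1$. By \eqref{eq:T},
\begin{equation}\label{eq:Tb}
t_1+m\leq T\leq t_2+m+1.
\end{equation}

\smallskip\noindent\textbf{Condition (a).} By \eqref{eq:P0}, $\eta'=2-p(T)$. Since $p(t_1)=1$, \eqref{eq:p} and \eqref{eq:Tb} give $p(T)\leq6^be^{-m}$, and $m\geq\min\{e^{\xi_0},L\}$ by \eqref{eq:D}. Thus $\frac32<\eta'<2$ once $\xi_0$ and $L$ are large. We now fix $\xi_0$.

\smallskip\noindent\textbf{Condition (b).} We have $\xi'=\log\eta'-b\log z(T)$. By \eqref{eq:z},
\begin{equation}\label{eq:xi}
|\xi'-b(\lambda T-\xi)|\leq\log2+b\log3.
\end{equation}
Using \eqref{eq:theta}, choose $\vartheta$ with $\theta^{-1}<\vartheta<1$, and let
\[
\xi_1=\log L,\qquad \xi_2=\vartheta b\lambda L.
\]
Then $\xi_0<\xi_1<\xi_2$ for large $L$. Below, $O(1)$ denotes quantities bounded independently of $L$.
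\begin{itemize}
\item If $\xi=\xi_0$, then $T=O(1)$ by \eqref{eq:D} and \eqref{eq:Tb}. Hence $\xi'=O(1)$, which is less than $\xi_1$ for large $L$.
\item If $\xi=\xi_1$, then $D\geq L$ by \eqref{eq:D}, so $T\geq L$. Hence $\xi'\geq b\lambda L-b\log L+O(1)$, which exceeds $\xi_2$ for large $L$.
\item If $\xi=\xi_2$, we use $T\leq t_2+L+1$ and the identity $b-b\lambda(b+1)/\nu=\theta$. They give
\[
\xi'\leq b\lambda L-\theta\xi_2+O(1)=(1-\theta\vartheta)b\lambda L+O(1),
\]
which is less than $\xi_0$ for large $L$.
\end{itemize}
Fix a large $L$, and then a small $\eps$. By Lemma~\ref{lem:test}, system \eqref{eq:eps} has a horseshoe. It lies in $\R^3_+$, because $\Sigma\subset\R^3_+$ and $\R^3_+$ is forward invariant. \qed

\subsection{Discussion on Theorem~\ref{thm:one}}

The number $-\theta$ is the asymptotic slope of the decreasing branch of the limiting return map. For $b=1$, that is, for the cubic monomial $xyz$, we have $\theta=\frac{1-\lambda}{1+\lambda}<1$ for every $\lambda>0$. So the construction fails in degree three, although only marginally as $\lambda\to0$.

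\section{Homogeneous systems}\label{sec:hom}

The systems in (P3) are homogeneous, and the classical reduction of a homogeneous vector field to the sphere applies. Call a point \emph{recurrent} if it belongs to its own $\omega$-limit set.

\begin{theorem}\label{thm:hom}
Every recurrent point of a homogeneous polynomial vector field on $\R^3$ is an equilibrium or lies on a periodic orbit. Consequently, (P3) is true.
\end{theorem}
\begin{proof}
Let $f$ be homogeneous of degree $d$, and consider the orbit of a recurrent point other than the origin. Write it as $x=rq$ with $r>0$ and $|q|=1$. Let $d\tau=r^{d-1}dt$; recurrence implies that $\tau\to\infty$. Then
\[
\frac{dq}{d\tau}=f(q)-(q\cdot f(q))q,\qquad \frac{d\log r}{d\tau}=q\cdot f(q).
\]
The point $q(0)$ is recurrent for a smooth flow on the two-sphere. By the Poincar\'e--Bendixson theorem, $q$ is constant or periodic, so it has a period $\tau_0>0$. The difference $\log r(\tau+\tau_0)-\log r(\tau)$ is then constant, and recurrence forces it to be zero. Thus $x$ is constant or periodic.

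In particular, a compact, topologically transitive invariant set is an equilibrium or a periodic orbit, and is not chaotic.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that chemical chaos in three species does not require a nonlinear reaction that produces anything. First-order reactions suffice when they are combined with two catalysed degradations of order two, or with one of order at least four. Of the three statements of Plesa and Sprott, (P2) is false in every degree, (P1) is false in every degree from four upwards, and (P3) is true.

We leave (P1) open in degrees two and three. If it holds in degree two, then the two quadratic monomials in Theorem~\ref{thm:quad} are the fewest possible. Both of our examples have seven monomials, while chaos in $\R^3_+$ requires at least six \cite[Theorem 3.1]{PS}. We do not know whether six are enough without nonlinear production.

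Finally, the chaotic sets we have constructed are of saddle type, and the rate constants that produce them differ by many orders of magnitude. This may be why a numerical search for attractors did not reveal them. Whether \eqref{eq:quad} and \eqref{eq:one} also admit chaotic attractors is not decided by our proofs.

\end{document}
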